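\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pos}[1]{[#1]_+}

\title[Langlands parameters in Arthur packets]{A closed formula for the Langlands parameters in all Arthur packets of $p$-adic symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu gave explicit formulas for the Langlands parameters of the nonarchimedean components of non-endoscopic automorphic representations of classical groups. For general local Arthur packets, only recursive algorithms have been available. We give one closed formula for the complete Langlands parameter of every member of every Arthur packet of $\mathrm{Sp}_{2N}$ and split $\mathrm{SO}_{2N+1}$ over a $p$-adic field. The parameter and the character of its component group are both read off from a min-plus product of explicit $3\times3$ matrices, one for each Jordan block. As a consequence, the rank invariants of the Langlands parameter are convex functions on the packet. By recent work of Hazeltine, Liu and Lo, the formula carries over to even orthogonal groups.
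\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field, let $G$ be $\mathrm{Sp}_{2N}(F)$ or split $\mathrm{SO}_{2N+1}(F)$, and fix a Whittaker datum. Arthur \cite{Ar} attaches a complete Langlands parameter $(\phi,\varepsilon)$ to every irreducible representation of $G$, and a packet $\Pi_\psi$ to every Arthur parameter $\psi$. The problem is to write down $(\phi,\varepsilon)$ for each member of $\Pi_\psi$.

Write $\psi=\psi_1\oplus\psi_0\oplus\psi_1^\vee$, where $\psi_0$ is the part of good parity. By M{\oe}glin, the members of $\Pi_\psi$ are irreducibly induced from those of $\Pi_{\psi_0}$. This induction adds $\phi_{\psi_1}\oplus\phi_{\psi_1}^\vee$ to $\phi$ and keeps $\varepsilon$; see \cite[Proposition 8.11]{X1} and \cite[\S6]{X3}. So we assume that
\[
\psi=\bigoplus_\rho\bigoplus_{i=1}^{n}\rho\boxtimes S_{a_i}\boxtimes S_{b_i}
\]
has good parity. Here $S_a$ is the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $a$, and we suppress the dependence of $n,a_i,b_i$ on $\rho$. Put
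\[
A_i=\tfrac{a_i+b_i}{2}-1,\qquad B_i=\tfrac{a_i-b_i}{2},
\]
and number the blocks so that $B_1\le\dots\le B_n$. The $B_i$ may be negative.

In Atobe's form \cite[Theorem 1.2]{At} of M{\oe}glin's construction, $\Pi_\psi$ consists of the nonzero representations $\pi(\E)$ attached to \emph{extended multi-segments} $\E$. Such an $\E$ assigns to each block an integer $0\le l_i\le b_i/2$ and a sign $\eta_i$, subject to
\begin{equation}\label{eq:sign}
\prod_\rho\prod_i(-1)^{\lfloor b_i/2\rfloor+l_i}\eta_i^{b_i}=1 .
\end{equation}
The sign $\eta_i$ is irrelevant when $l_i=b_i/2$. We encode $(l_i,\eta_i)$ in one integer
\begin{equation}\label{eq:m}
m_i=(-1)^{\sum_{j<i}(b_j-1)}\,\eta_i\,(b_i-2l_i),\qquad |m_i|\le b_i,\quad m_i\equiv b_i \bmod 2 .
\end{equation}
Coordinates of this kind are also used in \cite{AM2} and \cite{Hu}.

\subsection{Previous results}
Closed formulas for a whole packet were known in the following cases.
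\begin{itemize}
\item M{\oe}glin \cite{M1}: all $B_i\ge0$, and the intervals $[B_i,A_i]$ are disjoint.
\item Xu \cite[Theorems 1.1--1.3]{X3}: all $b_i$ are equal (the non-endoscopic case), or all $B_i\ge0$ and $A_1\le\dots\le A_n$.
\end{itemize}
In these cases no interval lies in the interior of another.

The general question is Problem B of \cite{At}. Atobe remarks there that Xu's formulas are already quite complicated, and he gives a recursive algorithm in place of a formula, using the derivatives of \cite{AM1}. A second recursive algorithm is due to Hazeltine, Jiang, Liu, Lo and Zhang \cite[Algorithm 6.3]{HJLLZ}; it was extended to even orthogonal groups in \cite{HLL2}. It replaces $\E$ by an extremal extended multi-segment with the same representation, removes some segments, and starts again. For the parameters in a general packet one also has the bound $\phi\ge\phi_\psi$ in the closure order \cite{HLLZ}. To my knowledge, no closed formula was known in general.

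\subsection{The formula}
All matrix products in this paper are \emph{min-plus} products:
\[
(XX')_{ac}=\min_b\,(X_{ab}+X'_{bc}).
\]
A scalar added to a vector or matrix is added to every entry. Write $\pos u=\max(u,0)$.

Fix $\rho$ and put
\[
\beta_i=B_i-\tfrac12,\qquad \alpha_i=A_i+\tfrac12,\qquad p_i^\pm=\tfrac12(b_i\pm m_i).
\]
For real $x\le y$, put $L_i=\pos{x-\beta_i}$, $R_i=\alpha_i-y$, and
\begin{equation}\label{eq:X}
X_i(x,y)=\pos{y-\alpha_i}+
\begin{pmatrix}
\min(L_i,R_i)&p_i^+&p_i^-\\
L_i+R_i-p_i^+&L_i&R_i-m_i\\
L_i+R_i-p_i^-&R_i+m_i&L_i
\end{pmatrix}.
\end{equation}
Define
\begin{equation}\label{eq:rh}
\begin{pmatrix}Z^0\\Z^+\\Z^-\end{pmatrix}
=X_1X_2\cdots X_n\begin{pmatrix}0\\0\\0\end{pmatrix},
\qquad
\begin{aligned}
r_\rho(x,y)&=Z^0(x,y),\\
h_\rho(z)&=Z^0(z,z)-Z^+(z,z).
\end{aligned}
\end{equation}
For $s<t$ and $z$ in $B_1+\Z$, put
\begin{align*}
\mu_\rho(s,t)&=r_\rho(s+\tfrac12,t-\tfrac12)-r_\rho(s-\tfrac12,t-\tfrac12)
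-r_\rho(s+\tfrac12,t+\tfrac12)+r_\rho(s-\tfrac12,t+\tfrac12),\\
\mu_\rho(z)&=\#\{i: B_i\le z\le A_i\}-\sum_{s<z}\mu_\rho(s,z)-\sum_{t>z}\mu_\rho(z,t).
\end{align*}

\begin{theorem}\label{thm:main}
Let $\psi$ be any Arthur parameter of good parity, and let $\E$ be an extended multi-segment for $\psi$, ordered as above.
\begin{enumerate}
\item $\pi(\E)\ne0$ if and only if the following conditions hold for every $\rho$.
\begin{itemize}
\item[(N1)] $|m_i|\le a_i$ if $B_i\in\Z$, and $|m_i-1|\le a_i$ if $B_i\notin\Z$.
\item[(N2)] For all $i<j$, if $k_1<\dots<k_u$ are the indices $k$ with $i<k<j$ and $A_k\le A_i$, then
\[
\Big|\,m_i+2\sum_{\nu=1}^u(-1)^\nu m_{k_\nu}+(-1)^{u+1}m_j\Big|\le|A_i-A_j|+B_j-B_i .
\]
\end{itemize}
\item If $\pi(\E)\neq0$, its Langlands parameter is
\[
\phi=\bigoplus_\rho\Big[\bigoplus_{s<t}\mu_\rho(s,t)\,\big(\rho|\cdot|^{\frac{s-t}2}\oplus\rho|\cdot|^{\frac{t-s}2}\big)\boxtimes S_{s+t+1}
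\ \oplus\ \bigoplus_z\mu_\rho(z)\,\rho\boxtimes S_{2z+1}\Big],
\]
where $S_0=0$. Moreover, $\mu_\rho(z)>0$ if and only if $h_\rho(z)\in\frac12+\Z$, and for such $z\ge0$,
\[
\varepsilon(\rho\boxtimes S_{2z+1})=(-1)^{h_\rho(z)-1/2}.
\]
\end{enumerate}
\end{theorem}

Part (2) is the new result. It removes all hypotheses on $\psi$ from Xu's theorems, and it treats the integral and half-integral cases by the same formula. No other Arthur parameter appears in it. Each value of $r_\rho$ or $h_\rho$ costs $O(n)$ additions and comparisons, however large the $a_i$ and $b_i$ are. The formula also shows how $\phi$ varies over the packet: its rank invariants are convex functions of $(m_i)$ (Corollary~\ref{cor:convex}). Even orthogonal groups are treated in \S\ref{ss:even}.

Part (1) is an explicit form of the known criteria of Xu \cite{X2} and Atobe \cite[Theorems 1.3, 1.4]{At}; compare Huang's criterion \cite{Hu} for $\mathrm U(p,q)$. We prove it along the way, because the proof of (2) needs this form.

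\begin{example}
Let $G=\mathrm{Sp}_{32}(F)$ and $\psi=S_5\boxtimes S_5\oplus S_4\boxtimes S_2$, with $\rho$ trivial. The intervals are $[0,4]\supset[1,2]$, so \cite{X3} does not apply. Take $(m_1,m_2)=(-1,2)$. For $x\le y$ in $\frac12+\Z$, the nonzero values of $r$ are
\[
r(\tfrac12,\tfrac12)=r(\tfrac12,\tfrac32)=r(\tfrac32,\tfrac32)=1 .
\]
The values $h(0),\dots,h(4)$ are $0,\frac12,-\frac12,-\frac32,-\frac52$. Hence
\[
\phi=(|\cdot|^{-1}\oplus|\cdot|)\boxtimes S_3\oplus2S_3\oplus S_5\oplus S_7\oplus S_9,
\]
and $\varepsilon$ takes the values $+,-,+,-$ on $S_3,S_5,S_7,S_9$.
\end{example}

\subsection{Method}
We simplify $\E$ by undoing Atobe's union--intersection operation and by removing outer segments. This reduction scheme is in the spirit of \cite{X3,HLLZ,HJLLZ}. The new ingredients are the product \eqref{eq:rh} and the proof that it transforms correctly under each step. The main reason it does is that $X_i$ is, up to rescaling, the symmetric square of a $2\times2$ matrix. Products of these matrices can be refactored, as for the $R$-matrices of \cite{LP}. The idea of describing a multisegment by a tropical formula for its ranks goes back to Knight and Zelevinsky \cite{KZ}.

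\section{Results quoted from the literature}

Write $\rho_u=\rho|\cdot|^u$. Let $\Delta_\rho[s,-t]$ be the unique irreducible subrepresentation of $\rho_s\times\rho_{s-1}\times\dots\times\rho_{-t}$. Two such representations commute under $\times$ if their segments are not linked, in particular if one segment contains the other.

An irreducible representation of $G$ is the unique irreducible subrepresentation of its standard module
\[
\Delta_{\rho^{(1)}}[s_1,-t_1]\times\dots\times\Delta_{\rho^{(k)}}[s_k,-t_k]\rtimes\pi(\phi_0,\varepsilon),\qquad s_1-t_1\le\dots\le s_k-t_k<0,
\]
with $\phi_0$ tempered. The segments and $(\phi_0,\varepsilon)$ are its \emph{Langlands data}. By its \emph{$\rho$-endpoints} we mean the multiset consisting of $s$ and $t$ for each factor $\Delta_\rho[s,-t]$, and of $z$ for each summand $\rho\boxtimes S_{2z+1}$ of $\phi_0$.

We call the blocks of $\E$ its \emph{rows}, and we call $\E$ \emph{non-negative} if all $B_i\ge0$. For non-negative $\E$, the representation $\pi(\E)$ is defined for any \emph{admissible} order of the rows. This means that $A_i<A_j$ and $B_i<B_j$ together imply $i<j$. We always define $m_i$ by \eqref{eq:m} for the order in use. In (F1)--(F5), $\E$ is non-negative and has an admissible order.

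\smallskip
\noindent\textbf{(F1) Construction} (\cite{M1,M2}; see \cite[\S8]{X1}, \cite[\S1]{X2}).
Suppose the intervals $[B_i,A_i]$ are disjoint for each $\rho$. Then the Langlands data of $\pi(\E)$ consist of the segments $\Delta_\rho[B_i+k,-(A_i-k)]$ for $0\le k<l_i$, and the summands $\rho\boxtimes S_{2z+1}$ for $B_i+l_i\le z\le A_i-l_i$, with signs $(-1)^{z-B_i-l_i}\eta_i$.

In general, one shifts the rows upward until they are disjoint and increasing, and then lowers them back one unit at a time, starting with the first row. Lowering a row from $[u,v]$ to $[u-1,v-1]$ replaces the representation $\sigma$ by $\Jac_{u,u+1,\dots,v}\sigma$, the coefficient of $\rho_u\otimes\dots\otimes\rho_v$ in its semisimplified Jacquet module. At each stage the result is irreducible or zero, and it does not depend on the shifts chosen.

\smallskip
\noindent\textbf{(F2) Tempered case} (\cite[Theorem 8.9]{X1}).
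Suppose all $b_i=1$, and rows with the same $\rho$ and $B_i$ have the same $m_i$. Then $\pi(\E)$ is the tempered representation with parameter $\psi$ and $\varepsilon(\rho\boxtimes S_{a_i})=\eta_i=m_i$.

\smallskip
\noindent\textbf{(F3) Adjacent rows} (\cite[Lemmas 5.5--5.7]{X2}, \cite[Proposition 4.1]{At}).
If $\pi(\E)\ne0$, then $|m_k-m_{k+1}|\le|A_k-A_{k+1}|+|B_k-B_{k+1}|$.

\smallskip
\noindent\textbf{(F4) Change of order} (\cite[\S6.1]{X2}, \cite[\S4]{At}).
Suppose $\pi(\E)\ne0$, and two adjacent rows have nested intervals. Let $m$ be the coordinate of the smaller row and $m'$ that of the larger. Interchange the two rows and replace $m'$ by $2m-m'$. The result is an extended multi-segment with the same representation.

\smallskip
\noindent\textbf{(F5) Union--intersection} (\cite[Theorem 5.2]{At}; see also \cite[\S3]{HLL1}).
Suppose $\pi(\E)\ne0$, $d=A_{k+1}-A_k>0$, $B_{k+1}>B_k$, and
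\[
m_k-m_{k+1}=\sigma\,(d+B_{k+1}-B_k),\qquad\sigma=\pm1 .
\]
Interchange $A_k$ and $A_{k+1}$, and add $\sigma d$ to both $m_k$ and $m_{k+1}$. The result has the same representation. If row $k+1$ becomes empty, it is deleted. The later rows then keep their $(l,\eta)$, so their coordinates $m$ change sign.

\smallskip
\noindent\textbf{(F6) Irreducibility} (a special case of \cite[Corollary 7.2]{AM1}; compare \cite[Proposition 4.6]{X2}).
Let $\sigma$ be irreducible of good parity with non-negative $\rho$-endpoints, and let $v\ge2$. If neither $v$ nor $v-1$ is a $\rho$-endpoint of $\sigma$, then $\rho_v\rtimes\sigma$ is irreducible. Hence it is isomorphic to $\rho_{-v}\rtimes\sigma$.

\smallskip
\noindent\textbf{(F7) Shift} (\cite[Theorem 1.3]{At}).
Let $\E$ be arbitrary, with $B_1\le\dots\le B_n$. Add a large integer $T$ to all $A_i$ and $B_i$, to get a non-negative $\E_T$. Then $\pi(\E)\ne0$ if and only if $\pi(\E_T)\ne0$ and (N1) holds. In that case the Langlands data of $\pi(\E)$ are obtained from those of $\pi(\E_T)$ by subtracting $T$ from all endpoints and keeping the signs. Empty segments and summands $\rho\boxtimes S_0$ are omitted.

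\smallskip
The sources state (F3)--(F5) and (F7) in terms of $(l_i,\eta_i)$; the forms above follow by substituting \eqref{eq:m}. The case $\eta_{k+1}=(-1)^{A_k-B_k}\eta_k$ of the sources is the case where $m_k$ and $m_{k+1}$ have the same sign. The equality in (F5) then says that $A_k-l_k=A_{k+1}-l_{k+1}$ or $B_k+l_k=B_{k+1}+l_{k+1}$. In the other case it says that $B_{k+1}+l_{k+1}=A_k-l_k+1$. Condition (N1) is Atobe's condition $(\star)$, because $2(B_i+l_i)=a_i-|m_i|$.

Finally, put $M_\rho=\sum_i(-1)^{i-1}m_i$. Then
\begin{equation}\label{eq:M}
\prod_i(-1)^{\lfloor b_i/2\rfloor+l_i}\eta_i^{b_i}=(-1)^{M_\rho(M_\rho-1)/2}.
\end{equation}
To see this, give the edge $[k,k+1]$ of $\Z$ the sign $(-1)^k$, and walk from $0$ to $M_\rho$ by the steps $(-1)^{i-1}m_i$. The $i$-th step crosses $|m_i|$ edges with signs $\eta_i,-\eta_i,\dots$, and their product is the $i$-th factor. So any operation that preserves the $M_\rho$ preserves \eqref{eq:sign}.

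\section{The min-plus product}

This section and the next are purely combinatorial.

\subsection{Good lists}
For $\xi=(\xi^+,\xi^-)\in\R^2$, write $\bar\xi=(\xi^-,\xi^+)$ and $\Sigma\xi=\xi^++\xi^-$. The order $\le$, the maximum $\vee$ and the minimum $\wedge$ on $\R^2$ are componentwise.

Fix a coset $\Gamma$ of $\Z$ in $\R$. A \emph{row} is an interval $[\beta,\alpha]$ with ends in $\Gamma$, together with $p\in\Z_{\ge0}^2$ such that $\Sigma p=\alpha-\beta$. Its length is $b=\alpha-\beta$, and we put $m=p^+-p^-$. A row of length $0$ is \emph{empty}. A \emph{list} is a sequence of rows with $\beta_1\le\dots\le\beta_n$. Each $\rho$ in Theorem~\ref{thm:main} gives a list without empty rows, with $\Gamma=B_1+\frac12+\Z$. Formulas \eqref{eq:X} and \eqref{eq:rh} make sense for every list.

For row $k$, put
\[
w_k=\beta_k+p_k=\alpha_k-\bar p_k,\qquad
D_k\xi=p_k+\overline{\xi-p_k}=\bar\xi+(m_k,-m_k).
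\]
The map $D_k$ is an involution. It preserves $\le$, $\vee$ and $\Sigma$, commutes with adding scalars, and fixes $p_k$ and $w_k$.

Define functions $e_k\colon\R\to\R^2$ by $e_{n+1}=0$ and
\begin{equation}\label{eq:e}
e_k(y)=\begin{cases}
p_k\vee D_ke_{k+1}(y)&\text{if }y\ge\alpha_k,\\
(p_k-\alpha_k+y)\vee e_{k+1}(y)&\text{if }y<\alpha_k.
\end{cases}
\end{equation}
We call row $k$ \emph{good} if $p_k\ge e_{k+1}(\alpha_k)$. A list is good if all its rows are good.

Let $D_{ij}^y$ be the product, in increasing order from left to right, of the $D_k$ with $i<k<j$ and $\alpha_k\le y$. Unrolling \eqref{eq:e} gives
\[
e_{i+1}(y)=D^y_{i,n+1}0\ \vee\ \bigvee_{j>i}\big(D_{ij}^yp_j-\pos{\alpha_j-y}\big).
\]
The first term is either $0$, or at most the term of the last $j>i$ with $\alpha_j\le y$. So a list is good if and only if
\begin{equation}\label{eq:Nij}
p_i\ge D_{ij}^{\alpha_i}p_j-\pos{\alpha_j-\alpha_i}\qquad\text{for all }i<j .
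\end{equation}
The coordinates of $D_{ij}^{\alpha_i}p_j$ have sum $b_j$ and difference $\tilde m=2m_{k_1}-2m_{k_2}+\dots+(-1)^um_j$, in the notation of (N2). Thus \eqref{eq:Nij} says
\[
|m_i-\tilde m|\le b_i-b_j+2\pos{\alpha_j-\alpha_i}=|\alpha_i-\alpha_j|+\beta_j-\beta_i .
\]
Therefore \emph{a list is good if and only if it satisfies} (N2).

\begin{lemma}\label{lem:e}
Suppose rows $k,\dots,n$ are good. Then both lines of \eqref{eq:e} give $e_k(\alpha_k)=p_k$. The components of $e_k$ are non-negative, non-decreasing and $1$-Lipschitz, and
\[
\Sigma e_k(y)\le\pos{y-\beta_k}.
\]
In particular, $e_k(y)=0$ for $y\le\beta_k$.
\end{lemma}

\begin{proof}
Use descending induction on $k$. By goodness and the induction hypothesis,
\begin{equation}\label{eq:bound}
e_{k+1}(y)\le p_k+\pos{y-\alpha_k},\qquad\text{and hence}\qquad D_ke_{k+1}(y)\le p_k+\pos{y-\alpha_k}.
\end{equation}
So the two lines of \eqref{eq:e} agree at $\alpha_k$, and everything except the bound on $\Sigma e_k$ follows.

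The number $\Sigma(\xi\vee\zeta)$ is the largest of $\Sigma\xi$, $\Sigma\zeta$, $\xi^++\zeta^-$ and $\xi^-+\zeta^+$. Let $\xi$ and $\zeta$ be the first and second terms in either line of \eqref{eq:e}. Then $\Sigma\zeta\le\pos{y-\beta_k}$ by induction. The other three sums are at most $b_k+y-\alpha_k=y-\beta_k$, by \eqref{eq:bound}.
\end{proof}

\subsection{Matrix identities}
Fix $y$. For $\theta\in\R$ and $w\in\R^2$, put
\[
Y_\theta(w)=\begin{pmatrix}
\min(0,\Sigma w-\theta-y)&w^+-\theta&w^--\theta\\
w^--y&0&2w^--\theta-y\\
w^+-y&2w^+-\theta-y&0
\end{pmatrix}.
\]
Its entries are non-decreasing in $w$ and non-increasing in $\theta$. Formula \eqref{eq:X} reads
\[
X_k=\kappa_k+Y_{\theta_k}(w_k),\qquad
\theta_k=\max(x,\beta_k),\qquad \kappa_k=\pos{x-\beta_k}+\pos{y-\alpha_k}.
\]
We write column vectors as $V=(V^0,V^+,V^-)$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item[(a)] For fixed $\theta$ and $y$, the product $Y_\theta(w)Y_\theta(\omega)$ depends only on $w\wedge\omega$ and $w+\bar\omega$. In particular,
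\begin{equation}\label{eq:comm}
Y_\theta(w_k)Y_\theta(\omega)=Y_\theta(D_k\omega)Y_\theta(w_k)\qquad\text{if }w_k\le\omega .
\end{equation}
\item[(b)] $Y_y(w)$ preserves the relation $V^++V^-=2V^0$.
\item[(c)] If $(Y_\theta(w)V)^0\ge V^0$, then $Y_{\theta'}(w)V=Y_\theta(w)V$ for all $\theta'\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=(y+\theta)/2$, $g=(y-\theta)/2$, and
\[
Q(V)=\begin{pmatrix}V^++g&V^0\\V^0&V^-+g\end{pmatrix},\qquad
K(w)=\begin{pmatrix}0&w^--c\\w^+-c&0\end{pmatrix}.
\]
Multiplying out gives $Q(Y_\theta(w)V)=K(w)\,Q(V)\,K(w)^{\mathsf T}$ and
\[
K(w)K(\omega)=\begin{pmatrix}
\min(0,w^-+\omega^+-2c)&\min(w^-,\omega^-)-c\\
\min(w^+,\omega^+)-c&\min(0,w^++\omega^--2c)
\end{pmatrix}.
\]
This proves the first assertion of (a). For \eqref{eq:comm}, note that $D_k\omega\ge w_k$ and $D_k\omega+\bar w_k=w_k+\bar\omega$.

If $\theta=y$, the relation in (b) says that $Q(V)=\xi\,\xi^{\mathsf T}$ for some column $\xi$. This form is preserved by $Q\mapsto KQK^{\mathsf T}$.

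The hypothesis of (c) says that $\Sigma w\ge\theta+y$ and $V^\pm+w^\pm-\theta\ge V^0$. These inequalities remain true for $\theta'\le\theta$. They imply that $Y_{\theta'}(w)V$ has components $V^0$ and $\min(V^\pm,V^0+w^\mp-y)$, which do not depend on $\theta'$.
\end{proof}

\subsection{Partial products}
Throughout, $x\le y$. Define $c_k\in\R$ and $f_k\in\R^2$ by
\[
Z_k=X_k\cdots X_n\,(0,0,0)=c_k+(0,-f_k^+,-f_k^-),\qquad Z_{n+1}=(0,0,0).
\]
Thus $r(x,y)=c_1$, and $h(z)=f_1^+$ at $x=y=z$. Written out, the relation $Z_k=X_kZ_{k+1}$ is
\begin{equation}\label{eq:rec}
\begin{aligned}
\delta_k&=\min(L_k,\,R_k,\,p_k^+-f_{k+1}^+,\,p_k^--f_{k+1}^-),\\
c_k&=c_{k+1}+\delta_k+\pos{y-\alpha_k},\\
f_k&=\delta_k+\big((p_k-L_k-R_k)\vee(f_{k+1}-L_k)\vee(D_kf_{k+1}-R_k)\big).
\end{aligned}
\end{equation}
We also note that
\begin{equation}\label{eq:corner}
\text{the upper left entry of }X_k\text{ is }\min(\pos{x-\beta_k},\pos{\alpha_k-y}).
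\end{equation}

\begin{lemma}\label{lem:rec}
Suppose rows $k,\dots,n$ are good. Then $f_k\le e_k(y)$, and the following hold.
\begin{enumerate}
\item[(a)] If $\alpha_k\le y$, then $c_k=c_{k+1}$ and $f_k=(p_k-L_k)\vee D_kf_{k+1}$.
\item[(b)] If $x\le\beta_k$, then $c_k=0$ and $f_k=e_k(y)$.
\item[(c)] If no $\nu\ge k$ has both $\beta_\nu<x$ and $y<\alpha_\nu$, then $c_k=0$ and $\Sigma f_k\le y-x$.
\item[(d)] If $x=y$, then $\Sigma f_k=0$. If moreover $\alpha_k\le y$, then $f_k=D_kf_{k+1}$.
\end{enumerate}
Conversely, a list is good if $c_1=0$ whenever $x\le\beta_1$.
\end{lemma}

\begin{proof}
Use descending induction on $k$. Drop the index $k$ from $p,L,R,D,\delta$, and write $f=f_{k+1}$. By \eqref{eq:bound}, both $f$ and $Df$ are at most $p+\pos{-R}$.

If $R\le0$, this gives $\delta=R$ and $f-L\le p-L-R$. Then (a) and $f_k\le e_k(y)$ follow. If $R\ge0$, then $0\le\delta\le L$ and $Df+\delta\le p$. Hence $f_k\le(p-R)\vee f\le e_k(y)$.

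(b) Here $L=0$. If $R\le0$, use (a). If $R\ge0$, then $\delta=0$ and $f_k=(p-R)\vee f$.

(c) If $x\le\beta_k$, use (b) and Lemma~\ref{lem:e}. Otherwise $\alpha_k\le y$, and (a) applies. We have $\Sigma(p-L)\le\alpha_k-x\le y-x$ and $\Sigma Df\le y-x$. The two mixed sums $p^\pm-L+(Df)^\mp$ are at most $b_k-L-R=y-x$.

(d) If $x\le\beta_k$, then $f_k=e_k(y)=0$. Otherwise $\theta_k=y$, and Lemma~\ref{lem:Y}(b) applies. If $\alpha_k\le y$, then $f_k\ge Df$ by (a). Equality holds because both sides have coordinate sum $0$.

For the converse, take $x=\beta_1$ and $y=\alpha_k$. By \eqref{eq:corner}, we have $0=c_1\le c_2\le\dots\le c_{n+1}=0$, so $\delta_k=0$ and $f_{k+1}\le p_k$. If rows $k+1,\dots,n$ are good, then $f_{k+1}=e_{k+1}(\alpha_k)$ by (b). So row $k$ is good, and we conclude by descending induction.
\end{proof}

The next lemma moves a factor to the front of the product.

\begin{lemma}\label{lem:front}
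Let $k\le j$. Suppose rows $k,\dots,n$ are good and $\alpha_\nu\le\alpha_j$ for $k\le\nu\le j$. Put
\[
\omega_k=D_k\cdots D_{j-1}w_j,\qquad W_k=X_k\cdots X_{j-1}Z_{j+1}.
\]
If $y\le\alpha_j$ or $x\ge\beta_j$, then
\[
Z_k=\kappa_j+Y_\theta(\omega_k)W_k\qquad\text{for all }\theta\in[x,\theta_k].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:corner}, $W_k^0\le0$ whenever $x\le\beta_k$. We use descending induction on $k$, and first treat $\theta=\theta_k$. For $k=j$ this is the definition of $Z_j$.

Let $k<j$. Apply the induction hypothesis at the point $(x,y)=(\beta_k,\alpha_k)$. There $\kappa_j=0$ and $W_{k+1}^0\le0$. With Lemma~\ref{lem:rec}(b), this gives
\[
\alpha_k-\bar\omega_{k+1}\le e_{k+1}(\alpha_k)\le p_k=\alpha_k-\bar w_k .
\]
So $w_k\le\omega_{k+1}$. Now return to the given $(x,y)$. The induction hypothesis with $\theta=\theta_k$, and \eqref{eq:comm}, give
\[
Z_k=\kappa_k+\kappa_j+Y_{\theta_k}(w_k)Y_{\theta_k}(\omega_{k+1})W_{k+1}
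=\kappa_j+Y_{\theta_k}(\omega_k)W_k .
\]

Finally let $x\le\theta<\theta_k$. Then $x<\beta_k\le\beta_j$, so $y\le\alpha_j$ and $\kappa_j=0$. Hence $(Y_{\theta_k}(\omega_k)W_k)^0=c_k=0\ge W_k^0$, and Lemma~\ref{lem:Y}(c) finishes the proof.
\end{proof}

\section{Four moves}

Primes refer to the list obtained after a move. Each of the four moves below preserves $\sum_i(-1)^{i-1}m_i$, as one sees directly from its definition.

\begin{lemma}[Sorting]\label{lem:sort}
In a good list, suppose $\beta_i=\beta_{i+1}$ and $\alpha_i>\alpha_{i+1}$. Interchange the two rows, and replace the vector $p_i$ of the longer one by $D_{i+1}p_i$. The result is a good list with $Z_1'=Z_1$.
\end{lemma}

\begin{proof}
Goodness gives $p_i\ge p_{i+1}$, so $D_{i+1}p_i\ge p_{i+1}\ge0$. By \eqref{eq:comm} with $k=i+1$ and $\omega=D_{i+1}w_i$, the product $X_iX_{i+1}$ is unchanged. The new list is good by Lemma~\ref{lem:rec}(b) and the converse in that lemma.
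\end{proof}

We call a list \emph{sorted} if $\beta_i=\beta_{i+1}$ implies $\alpha_i\le\alpha_{i+1}$.

\begin{lemma}[Empty rows]\label{lem:empty}
Suppose row $k$ of a list is empty, with $\beta_k=\alpha_k=\gamma$. Delete it, and replace $p_\nu$ by $\bar p_\nu$ for all $\nu>k$. The new list is good if and only if the old one is. In that case $Z_1'=Z_1$ whenever $x\le\gamma$ or $x=y$.
\end{lemma}

\begin{proof}
The change in the rows $\nu>k$ preserves their goodness and $c_{k+1}$. It replaces $e_{k+1}$ and $f_{k+1}$ by $\bar e_{k+1}$ and $\bar f_{k+1}$. Assume these rows are good.

We have $D_k\xi=\bar\xi$, and $e_{k+1}(y)=0$ for $y\le\gamma$. So row $k$ is good and $e_k=\bar e_{k+1}$. This proves the first assertion. If $x\le\gamma$ or $x=y$, Lemma~\ref{lem:rec}(a), (b), (d) give $c_k=c_{k+1}$ and $f_k=\bar f_{k+1}$. This proves the second.
\end{proof}

\begin{lemma}[Exchange of right ends]\label{lem:exch}
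In a good list, let $i<j$. Suppose that $\alpha_j<\alpha_i$, that $\alpha_k\le\alpha_i$ for $k<i$, and that $\alpha_k\le\alpha_j$ for $i<k<j$. Put
\[
d=\alpha_i-\alpha_j,\qquad D=D_{i+1}\cdots D_{j-1},\qquad\tilde p=Dp_j,
\]
and suppose that $p_i^-=\tilde p^-$. Change rows $i$ and $j$ by
\[
\alpha_i'=\alpha_j,\qquad\alpha_j'=\alpha_i,\qquad p_i'=p_i-(d,0),\qquad Dp_j'=\tilde p+(0,d).
\]
The result is a good list, and $Z_1'=Z_1$ whenever $y\le\alpha_i$ or $x\ge\beta_j$. The same holds with the two coordinates of $\R^2$ interchanged.
\end{lemma}

\begin{proof}
The last sentence follows by symmetry. Put $q=p_i^-=\tilde p^-$. The vector $p_j'-p_j$ is $(0,d)$ or $(d,0)$, so $p_j'\ge p_j$ and $w_j'\ge w_j$.

\emph{Step 1: $p_i'\ge0$.} For $y\ge\alpha_j$ we have $e_{i+1}(y)\ge De_j(y)\ge\tilde p$. Since row $i$ is good,
\begin{equation}\label{eq:flat}
e_{i+1}^-(y)=q\qquad\text{for }\alpha_j\le y\le\alpha_i .
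\end{equation}
Lemma~\ref{lem:e} now gives $e_{i+1}^+(\alpha_j)\le\alpha_j-\beta_i-q=p_i^+-d$. Therefore
\begin{equation}\label{eq:pi}
0\le e_{i+1}(\alpha_j)\le p_i'.
\end{equation}

\emph{Step 2: the new row $j$ is good.} Let $\xi=e_{j+1}(\alpha_i)$. Then
\[
p_i\ge e_{i+1}(\alpha_i)\ge DD_j\xi=\tilde p+\overline{D\xi-\tilde p}.
\]
The minus components give $(D\xi)^+\le\tilde p^+$. Also $\xi\le p_j+d$ by \eqref{eq:bound}, so $(D\xi)^-\le\tilde p^-+d$. Hence $D\xi\le Dp_j'$, that is, $\xi\le p_j'$.

\emph{Step 3: the new rows $j-1,\dots,i$ are good.} Let $i\le k<j$, and suppose the new rows after $k$ are good. Apply Lemma~\ref{lem:front} at the index $k+1$ to both lists, with $x=\beta_k$ and $y=\alpha_k'\le\alpha_j$. The vector $W_{k+1}$ is the same for both lists, $\kappa_j=\kappa_j'=0$, and $\omega_{k+1}'\ge\omega_{k+1}$. So $Z_{k+1}'\ge Z_{k+1}$ componentwise. By Lemma~\ref{lem:rec}(b), this means $e_{k+1}'(\alpha_k')\le e_{k+1}(\alpha_k')$. The right side is at most $p_k'$, by goodness of the old list if $k>i$, and by \eqref{eq:pi} if $k=i$.

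\emph{Step 4: $Z_i'=Z_i$ if $y\le\alpha_j$ or $x\ge\beta_j$.} By Lemma~\ref{lem:front},
\[
Z_i=\kappa_i+\kappa_j+Y_{\theta_i}(w_i)Y_{\theta_i}(\omega_{i+1})W_{i+1},
\]
and likewise for the new list. The quantities $\kappa_i+\kappa_j$, $\theta_i$ and $W_{i+1}$ are unchanged. We have
\begin{align*}
w_i&=(\alpha_i-q,\ \beta_i+q),&\omega_{i+1}&=(\alpha_j-q,\ \beta_j+q),\\
w_i'&=(\alpha_j-q,\ \beta_i+q),&\omega_{i+1}'&=(\alpha_j-q,\ \beta_j+q+d).
\end{align*}
So $w_i\wedge\omega_{i+1}$ and $w_i+\bar\omega_{i+1}$ are unchanged, and Lemma~\ref{lem:Y}(a) applies.

\emph{Step 5: $Z_i'=Z_i$ if $x<\beta_j$ and $\alpha_j<y\le\alpha_i$.} Replacing $x$ by $\max(x,\beta_i)$ changes neither vector. So we may assume $\beta_i\le x\le\beta_j$. Put $L=x-\beta_i$ and $R=\alpha_i-y$. Then $L\ge0$, $0\le R<d$, and
\[
y-x=p_i^++q-L-R .
\]
In both lists, Lemma~\ref{lem:rec}(c) applies at the index $i+1$. Hence $c_{i+1}=c_{i+1}'=0$, and the vectors $f=f_{i+1}$ and $f'=f_{i+1}'$ have coordinate sum at most $y-x$. By Lemma~\ref{lem:rec}(a), (b),
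\[
\tilde p\le De_j(y)\le f\le e_{i+1}(y),\qquad
Dp_j'-R\le De_j'(y)\le f'\le e_{i+1}'(y)\le p_i'+d-R,
\]
where the last inequality is \eqref{eq:bound} for the new list. Together with \eqref{eq:flat}, this gives
\[
f^-=q,\quad f^+\le p_i^+-L-R,\qquad
(f')^-=q+d-R,\quad (f')^+\le p_i^+-L-d .
\]

For the old list, $\delta_i=0$ in \eqref{eq:rec}, while $(D_if)^+=p_i^+$ and $(D_if)^-\le q-L-R$. So
\[
c_i=0,\qquad f_i=(p_i^+-R,\ q-L).
\]
For the new list, $(D_i'f')^+=p_i^+-R$ and $(D_i'f')^-\le q-L$. So Lemma~\ref{lem:rec}(a) gives
\[
c_i'=0,\qquad f_i'=(p_i^+-d-L,\ q-L)\vee D_i'f'=(p_i^+-R,\ q-L).
\]

\emph{Step 6: the earlier rows.} Steps 4 and 5 give $Z_1'=Z_1$ in the stated range. With Lemma~\ref{lem:rec}(b), they also give $e_i'(y)=e_i(y)$ for $y\le\alpha_i$. Hence $e_k'(y)=e_k(y)$ for all $k\le i$ and $y\le\alpha_i$. Since $\alpha_k\le\alpha_i$ for $k<i$, these rows remain good.
\end{proof}

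For the rest of this section, consider a good sorted list that has no empty rows and has some row of length at least $2$. Let $\alpha$ be the largest right end of a row of length at least $2$. Each row is of one of three kinds:
\begin{itemize}
\item a \emph{top} row has length at least $2$ and $\alpha_i=\alpha$;
\item a \emph{low} row has $\alpha_i\le\alpha-1$;
\item a \emph{tail} row has length $1$ and $\beta_i\ge\alpha-1$.
\end{itemize}
Top and low rows have $\beta_i\le\alpha-2$, so they precede all tail rows. Consider the condition
\begin{equation}\label{eq:peel}
p_i-1\ge e_{i+1}(\alpha-1)\qquad\text{for every top row }i.
\end{equation}

\begin{lemma}[Peeling]\label{lem:peel}
Assume \eqref{eq:peel}. Replace every top row by the row $[\beta_i+1,\alpha-1]$ with vector $p_i-1$. The result is a good list with $h'=h$. For $x\le y\le\alpha-1$ in $\Gamma$,
\[
r(x,y)=r'(x,y)+\#\{\text{top rows }i:\ \beta_i<x\}.
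\]
\end{lemma}

\begin{proof}
The list is sorted, so a low or tail row that follows a top row $i$ has left end at least $\beta_i+1$. Also $p_i-1\ge0$ by \eqref{eq:peel}. So we obtain a list.

By descending induction on $k$, the new row $k$ is good and $e_k'(y)=e_k(y)$ for $y\le\alpha-1$. This is clear for tail and low rows. For a top row it follows from \eqref{eq:peel} and Lemma~\ref{lem:e}, because $p_k-\alpha_k$ is unchanged.

Suppose $y\le\alpha-1$ or $x\ge\alpha-1$. We claim that
\[
Z_k=Z_k'+\sum_{\nu\ge k}(\kappa_\nu-\kappa_\nu').
\]
The lemma follows from the case $k=1$. Since $w_k'=w_k$, the inductive step from $k+1$ to $k$ is clear when $\theta_k'=\theta_k$. Otherwise $k$ is a top row and $x<\beta_k'\le\alpha-1$, so $y\le\alpha-1$. Then $\kappa_k'=0$, and $c_k'=c_{k+1}'=0$ by Lemma~\ref{lem:rec}(b). Lemma~\ref{lem:Y}(c) gives $Y_{\theta_k}(w_k)Z_{k+1}'=Y_{\theta_k'}(w_k)Z_{k+1}'$, which completes the step.
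\end{proof}

\begin{lemma}\label{lem:dich}
Suppose \eqref{eq:peel} fails. Then, possibly after inserting an empty row at $\alpha-1$ as in Lemma~\ref{lem:empty}, there are a top row $i$ and a row $j$ with $\beta_i<\beta_j$ to which Lemma~\ref{lem:exch} applies.
\end{lemma}

\begin{proof}
Let $i$ be the last top row at which \eqref{eq:peel} fails, say in the minus component. The values of $e_{i+1}$ on $\Gamma$ are integral, and row $i$ is good. So
\[
p_i^-=e_{i+1}^-(\alpha-1)=e_{i+1}^-(\alpha).
\]
Let $k>i$ be the first row that is not low, or $k=n+1$ if there is none. Put $\tilde p_j=D_{i+1}\cdots D_{j-1}p_j$ for $i<j<k$. For $y\ge\alpha-1$,
\[
e_{i+1}(y)=\zeta(y)\vee\bigvee_{i<j<k}\tilde p_j,\qquad\text{where }\zeta(y)=D_{i+1}\cdots D_{k-1}e_k(y).
\]
There are three cases.
\begin{itemize}
\item Row $k$ is a top row. It satisfies the inequality in \eqref{eq:peel}, so $e_k(\alpha-1)=p_k-1=e_k(\alpha)-1$. Hence $\zeta^-(\alpha-1)<\zeta^-(\alpha)\le p_i^-$.
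\item $k$ is not a top row and $k>i+1$. Then $e_k(\alpha-1)=0\le p_{k-1}$, so $\zeta(\alpha-1)\le\tilde p_{k-1}$.
\item $k$ is not a top row and $k=i+1$. Then $p_i^-=e_k^-(\alpha-1)=0$. Insert an empty row at $\alpha-1$ directly after row $i$, and take it as row $j$. Lemma~\ref{lem:exch} applies.
\end{itemize}

In the first two cases, some $j$ with $i<j<k$ has $\tilde p_j^-=p_i^-$. Take the first such $j$. Since the list is sorted, $\beta_i<\beta_j$. It remains to show that $\alpha_\nu\le\alpha_j$ for $i<\nu<j$.

If not, choose $\nu$ in this range with $\alpha_\nu$ maximal. By \eqref{eq:Nij}, $p_\nu\ge D_{\nu+1}\cdots D_{j-1}p_j$. Applying $D_{i+1}\cdots D_\nu$ gives $\tilde p_\nu\ge\tilde p_j$. Since $\tilde p_\nu\le p_i$, we get $\tilde p_\nu^-=p_i^-$. This contradicts the choice of $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Condition (N2) and the matrices \eqref{eq:X} are unchanged when the same number is added to $x$, $y$ and all $A_i,B_i$. Condition (N1) holds automatically for non-negative $\E$. So by (F7) we may assume that $\E$ is non-negative, with $B_1\le\dots\le B_n$. Call $\E$ \emph{good} if its list for every $\rho$ is good, that is, if (N2) holds.

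\begin{proposition}\label{prop:nec}
If $\pi(\E)\ne0$, then $\E$ is good.
\end{proposition}

\begin{proof}
We prove \eqref{eq:Nij} by induction on $j-i$.

Suppose first that some $k$ with $i<k<j$ has $\alpha_i<\alpha_k\le\alpha_j$, and take the last such $k$. Every row between $k$ and $j$ has right end at most $\alpha_i$ or greater than $\alpha_j$. Hence $D_{ij}^{\alpha_i}=D_{ik}^{\alpha_i}D_{kj}^{\alpha_k}$. So the inequalities for $(i,k)$ and $(k,j)$ imply the one for $(i,j)$.

Otherwise, each row $k$ between $i$ and $j$ has either $\alpha_k\le\alpha_i$ or $\alpha_k>\max(\alpha_i,\alpha_j)$. A row of the second kind contains row $j$ and all later rows of the first kind. Using (F4), move the rows of the second kind past row $j$, starting with the last of them. This does not change the coordinates of the other rows. Then move row $i$ past the rows of the first kind, all of which it contains. Now row $i$ is adjacent to row $j$, and its vector is $(D_{ij}^{\alpha_i})^{-1}p_i$. For this pair, (F3) is exactly \eqref{eq:Nij}.
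\end{proof}

The next proposition completes the proof of the theorem. Indeed, by inclusion--exclusion, (P2) says that $\Delta_\rho[s,-t]$ occurs $\mu_\rho(s,t)$ times. Then (P1) says that $\rho\boxtimes S_{2z+1}$ occurs $\mu_\rho(z)$ times in $\phi_0$.

\begin{proposition}\label{prop:main}
Let $\E$ be non-negative and good. Then $\pi(\E)\ne0$, and its Langlands data have the following properties for every $\rho$.
\begin{enumerate}
\item[(P1)] The multiset of $\rho$-endpoints is the sum of the sets $\{B_i,B_i+1,\dots,A_i\}$.
\item[(P2)] For $x\le y$ in $\Gamma$, exactly $r_\rho(x,y)$ of the segments $\Delta_\rho[s,-t]$ have $s<x$ and $t>y$.
\item[(P3)] Let $z\in\Gamma+\frac12$. If $\rho\boxtimes S_{2z+1}$ occurs in $\phi_0$, then $h_\rho(z)\in\frac12+\Z$ and the sign of this summand is $(-1)^{h_\rho(z)-1/2}$. Otherwise $h_\rho(z)\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\sum_\rho\sum_ib_i^2$.

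\medskip
\noindent\textbf{The base case.}
Suppose all $b_i=1$. By (N2), rows with the same interval have the same coordinate. So (F2) describes $\pi(\E)$, and (P1) holds. Lemma~\ref{lem:rec}(c) gives $r=0$ on $\Gamma$, which is (P2).

For (P3), take $x=y=z$ and run \eqref{eq:rec} from the last row to the first. The rows with $B_k>z$ give $f_k=0$. The rows with $B_k=z$, if there are any, have a common coordinate $m=\pm1$ and have $L_k=R_k=\frac12$. Each of them gives $f_k=(m/2,-m/2)$. By Lemma~\ref{lem:rec}(d), each earlier row gives $f_k^+=\pm1-f_{k+1}^+$. This last operation preserves $\Z$, and on $\frac12+\Z$ it preserves the sign $(-1)^{f^+-1/2}$. So (P3) holds.

\medskip
Now fix a $\rho$ that has a row of length at least $2$. We change only the list of this $\rho$. By \eqref{eq:M}, the moves of the previous section preserve the sign condition \eqref{eq:sign}. They change the multiplicity of $\rho$ in $\psi|_{W_F}$ by an even number. So, once empty rows are deleted, they produce non-negative extended multi-segments for groups of the same type.

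By Lemma~\ref{lem:sort} and (F4), it suffices to treat the case where the list is sorted. Let $\alpha=A+\frac12$ be the largest right end of a row of length at least $2$. By Lemma~\ref{lem:rec}(c),
\begin{equation}\label{eq:vanish}
r(x,y)=0\qquad\text{for }x\le y\text{ in }\Gamma\text{ with }y\ge\alpha .
\end{equation}
The same holds for the new lists in both cases below.

\medskip
\noindent\textbf{Case 1: \eqref{eq:peel} fails.}
Take $i,j$ as in Lemma~\ref{lem:dich}, and let $\E'$ be the result of Lemma~\ref{lem:exch}. It is good and has no empty rows. The sum $\sum b_i^2$ has dropped by $2d(\beta_j-\beta_i)>0$, so the proposition holds for $\E'$.

The multiset in (P1) is the same for $\E$ and $\E'$. By Lemmas~\ref{lem:empty} and~\ref{lem:exch} and by \eqref{eq:vanish}, so are $h$ and the values of $r$ on $\Gamma$. It remains to show that $\pi(\E)=\pi(\E')$.

We use the notation of Lemma~\ref{lem:exch}; in the symmetric case, replace $\sigma$ below by $-\sigma$. Put $\tilde m=\tilde p^+-\tilde p^-$ and $\sigma=(-1)^{j-i-1}$. Then $m_i-\tilde m=b_i-b_j=d+B_j-B_i$, and the exchange subtracts $d$ from both $m_i$ and $\tilde m$.

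In $\E'$, row $i$ contains rows $i+1,\dots,j-1$. Move it past them by (F4). Its vector becomes $D^{-1}p_i'$, so its new coordinate $m^*$ satisfies
\[
m^*-m_j'=\sigma\,(d+B_j-B_i).
\]
Thus (F5) applies to this row and row $j$. It restores the original right ends and adds $\sigma d$ to both coordinates. Moving row $i$ back by (F4) gives $\E$. If an empty row was inserted, it is the row that (F5) deletes. Hence $\pi(\E)=\pi(\E')$.

\medskip
\noindent\textbf{Case 2: \eqref{eq:peel} holds.}
Let $\E'$ be obtained by peeling (Lemma~\ref{lem:peel}) and then deleting the empty rows, all of which lie at $\alpha-1$ (Lemma~\ref{lem:empty}). In terms of $(l,\eta)$, each top row loses its two end points and its $l_i$ drops by one; nothing else changes. The proposition holds for $\E'$ by induction. We claim that
\begin{equation}\label{eq:embed}
0\ne\pi(\E)\hookrightarrow\Big(\mathop{\times}_{i\text{ top}}\Delta_\rho[B_i,-A]\Big)\rtimes\pi(\E').
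\end{equation}

Assume this for the moment. By (P2) and \eqref{eq:vanish} for $\E'$, each segment $\Delta_\rho[s,-t]$ of $\pi(\E')$ has $t\le A$. If $s-t<B_i-A$, then $s<B_i$, so this segment is contained in $[B_i,-A]$. Hence the factors $\Delta_\rho[B_i,-A]$ can be commuted into their places in a standard module. So the Langlands data of $\pi(\E)$ are those of $\pi(\E')$ together with the segments $\Delta_\rho[B_i,-A]$ for the top rows $i$. Now (P1) is clear, and (P2) and (P3) follow from Lemmas~\ref{lem:empty} and~\ref{lem:peel} and from \eqref{eq:vanish}.

It remains to prove \eqref{eq:embed}. Embeddings of this kind are due to M{\oe}glin, and the argument below is adapted from \cite[Lemma 4.3]{X3}. We use the following standard consequence of Frobenius reciprocity.

\smallskip
$(*)$ \emph{Let $\pi$ be irreducible, and suppose $\pi_\flat=\Jac_{u,\dots,v}\pi$ is irreducible or zero. If $\pi\hookrightarrow\rho_u\times\dots\times\rho_v\rtimes\Pi$, then $0\ne\pi_\flat\hookrightarrow\Pi$. If $\pi_\flat\ne0$, such an embedding of $\pi$ exists with $\Pi=\pi_\flat$.}

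\smallskip
Run the construction (F1) for $\E$. At each stage we have an extended multi-segment $\F$ in which row $i$ is shifted by some $\tau_i\ge0$. Let $\F'$ be $\E'$ with the same shifts. Since $\pi(\E')\ne0$, we have $\pi(\F')\ne0$. By Proposition~\ref{prop:nec} and induction, $\pi(\F')$ satisfies (P1). Put
\[
\Lambda(\F)=\mathop{\times}_{i\text{ top}}\Delta_\rho[B_i+\tau_i,-(A+\tau_i)].
\]
These segments are nested, so their order does not matter. We show that at every stage
\begin{equation}\label{eq:stage}
0\ne\pi(\F)\hookrightarrow\Lambda(\F)\rtimes\pi(\F').
\end{equation}

At the first stage the rows are disjoint. Each segment of $\Lambda(\F)$ contains, or is contained in, every other $\rho$-segment of $\pi(\F)$. So \eqref{eq:stage} follows from the description in (F1).

Suppose \eqref{eq:stage} holds for $\F$, and the next stage $\F_\flat$ lowers row $k$ from $[u,v]$ to $[u-1,v-1]$. The earlier rows are unshifted, and the later rows begin above $v$.

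First let row $k$ be a low or tail row. By $(*)$, $\pi(\F')\hookrightarrow\rho_u\times\dots\times\rho_v\rtimes\pi(\F_\flat')$. For a top row $i<k$ we have $u\ge B_k+1\ge B_i+2$. For a top row $i>k$, the corresponding segment of $\Lambda(\F)$ contains $u,\dots,v$. So $\rho_u,\dots,\rho_v$ commute with $\Lambda(\F)=\Lambda(\F_\flat)$, and
\begin{equation}\label{eq:step}
\pi(\F)\hookrightarrow\rho_u\times\dots\times\rho_v\rtimes\big(\Lambda(\F_\flat)\rtimes\pi(\F_\flat')\big).
\end{equation}
The same argument applies to a row attached to a cuspidal representation other than $\rho$.

Now let $k$ be a top row. Write $\Lambda(\F)=\Lambda_0\times\Delta_\rho[u,-v]$. By \eqref{eq:stage} and $(*)$,
\[
\pi(\F)\hookrightarrow\Lambda_0\times\Delta_\rho[u,-v+1]\times\rho_{-v}\times\rho_{u+1}\times\dots\times\rho_{v-1}\rtimes\pi(\F_\flat').
\]
The factor $\rho_{-v}$ commutes with $\rho_{u+1},\dots,\rho_{v-1}$. We have $v\ge A+1\ge2$, and every $\rho$-row of $\F_\flat'$ either ends at or below $v-2$ or begins above $v$. So (P1) and (F6) allow us to replace $\rho_{-v}\rtimes\pi(\F'_\flat)$ by $\rho_v\rtimes\pi(\F'_\flat)$. The segment $[u,-v+1]$ is nested with each segment of $\Lambda_0$. Therefore
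\[
\pi(\F)\hookrightarrow\Delta_\rho[u,-v+1]\times\Lambda_0\times\rho_{u+1}\times\dots\times\rho_v\rtimes\pi(\F_\flat').
\]
Next, $\Delta_\rho[u,-v+1]\times\Lambda_0$ embeds in $\rho_u\times\Lambda(\F_\flat)$. Each segment of $\Lambda(\F_\flat)$ either has all exponents at most $u-1$, or contains $u+1,\dots,v$. So $\rho_{u+1},\dots,\rho_v$ commute with $\Lambda(\F_\flat)$, and \eqref{eq:step} holds again.

In both cases, \eqref{eq:step}, (F1) and $(*)$ give \eqref{eq:stage} for $\F_\flat$. The last stage is \eqref{eq:embed}.
\end{proof}

\section{Consequences}

\subsection{Convexity}
View a Langlands parameter $\phi$ as a multisegment for a general linear group. For a segment $\Delta$, let $\rk_\Delta(\phi)$ be the number of segments of $\phi$ that contain $\Delta$. For parameters with the same infinitesimal parameter, write $\phi\le\phi'$ if $\rk_\Delta(\phi)\le\rk_\Delta(\phi')$ for all $\Delta$. This is the closure order for the general linear group.

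Let $P_\psi$ be the polytope defined by $|m_i|\le b_i$, (N1) and (N2). By Theorem~\ref{thm:main}(1), $\Pi_\psi$ is parametrized by the integer points $m$ of $P_\psi$ that satisfy $m_i\equiv b_i\bmod2$ and \eqref{eq:sign}. Let $\phi_m$ be the Langlands parameter of the member attached to $m$.

\begin{corollary}\label{cor:convex}
For every segment $\Delta$, the function $m\mapsto\rk_\Delta(\phi_m)$ is the restriction of a convex piecewise linear function on $P_\psi$ that is bounded below by $\rk_\Delta(\phi_\psi)$. In particular, for every $\phi'$, the members of $\Pi_\psi$ with $\phi_m\le\phi'$ are those whose coordinates lie in a certain convex polytope.
\end{corollary}

\begin{proof}
By self-duality we may take $\Delta=[x+\frac12,-(y+\frac12)]_\rho$, with $x\le y$ in $\Gamma$. A pair of endpoints $s<t$ contributes the segments $[s,-t]$ and $[t,-s]$ to $\phi_m$. The first contains $\Delta$ if and only if $s>x$ and $t>y$. The second contains $\Delta$ if and only if $s>y$. A summand $\rho\boxtimes S_{2z+1}$ contains $\Delta$ if and only if $z>y$. Hence Theorem~\ref{thm:main} gives
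\[
\rk_\Delta(\phi_m)=\sum_i\#\{z\in\{B_i,\dots,A_i\}:z>y\}-r_\rho(x,y).
\]
By \eqref{eq:X} and \eqref{eq:rh}, $r_\rho(x,y)$ is a minimum of affine functions of $m$. This proves convexity.

Using only the upper left entries \eqref{eq:corner} in the product gives
\[
r_\rho(x,y)\le\sum_i\min(\pos{x-\beta_i},\pos{\alpha_i-y}).
\]
The right side counts the pairs $(s,t)=(B_i+k,A_i-k)$, $k\ge0$, with $s<x$ and $t>y$. These are the pairs of endpoints of $\phi_\psi$, so the lower bound follows.
\end{proof}

The lower bound is the inequality $\phi_m\ge\phi_\psi$ of \cite{HLLZ}. Thus that inequality corresponds to a single term in the expansion of \eqref{eq:rh}, and the remaining terms give the exact difference.

\subsection{Unitary representations}
Atobe and M\'inguez \cite[Theorem 1.1]{AM2} proved that an irreducible representation of $G$ of good parity is unitary if and only if it lies in an Arthur packet. So Theorem~\ref{thm:main} gives the complete Langlands parameters of all irreducible unitary representations of $G$ of good parity.

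\subsection{Even orthogonal groups}\label{ss:even}
This subsection, and no other part of the proof, depends on the preprint \cite{HLL2}. There, the good parity packets of the pure inner forms of quasi-split $\mathrm O_{2N}$ are parametrized by extended multi-segments. Their non-vanishing and their Langlands data are given by the same combinatorial algorithms as for $\mathrm{Sp}_{2N}$ and $\mathrm{SO}_{2N+1}$; see \cite[Theorems 1.1 and 1.3, and the discussion following them]{HLL2}. These algorithms treat each $\rho$ separately, and they use only the numbers $(A_i,B_i,l_i,\eta_i)$.

Every such list of numbers occurs in an extended multi-segment for some split $\mathrm{SO}_{2N'+1}$. Indeed, attach it to a symplectic $\rho$ if the $B_i$ are integers, and to the trivial character otherwise. Then add one row $\chi\boxtimes S_2\boxtimes S_1$, with $\chi$ a nontrivial quadratic character, and choose its sign so that \eqref{eq:sign} holds. So Theorem~\ref{thm:main} computes the output of the algorithms on every list. It therefore holds, with the same formulas, for these even orthogonal groups.

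\end{document}
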